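\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\pr}{{\mathbf P}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Was}{{\mathcal W}_p}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Optimal rates in invariance principles]{Optimal Rates in the Invariance Principles for Integrated Random Walks Conditioned to Stay Positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a centered random walk whose steps have a finite moment of order $p>2$, and condition the integrated walk to be positive up to time $n$. We couple the conditioned walk with the Kolmogorov meander so that the $p$-th moment of the uniform error is $o(n)$. This gives the rate $o(n^{-(p-2)/(2p+2)})$ in the Prokhorov metric, and the exponent is optimal for every $p$. For the Doob $h$-transforms we obtain almost sure approximations with error $o(n^{1/p})$, and with error $O(\log n)$ under Cram\'er's condition. In both cases the moment assumption is also necessary.
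\end{abstract}

\maketitle

\section{Introduction, main results and discussion}

An integrated random walk that is forced to stay positive describes a semiflexible chain above a hard wall, as in the wetting model of \citet{cd}. It is also one of the basic examples in the study of persistence, for which we refer to \citet{as}.

The probability of staying positive up to time $n$ has order $n^{-1/4}$, see \citet{sinai} and \citet{ddg}. Exact asymptotics were found by \citet{v} for special steps and by \citet{dw} for steps with $2+\delta$ moments. Under the latter assumption, \citet[Theorem 1]{bdw} proved that the conditioned walk converges weakly to the Kolmogorov meander. Their Theorem 3 gives weak convergence of the $h$-transforms for steps with more than $5/2$ moments. These statements contain no rate. For ordinary walks conditioned to stay positive, rates for the distribution at a single time were obtained by \citet{dtw} and \citet{gx}.

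Without conditioning, the optimal rates are classical, see \citet{borovkov}, \citet{kmt}, \citet{major} and \citet{sakh}. We show that, for every finite moment assumption, the same rates hold for the conditioned integrated walk. The obstacle is that a coupling of the free processes does not couple the conditioned ones. A small error at time $N$ changes the survival probability by a small factor, and this changes the conditional law at all later times. Discarding the mass on which the two laws disagree is too expensive for small $N$. We transport this mass instead.

As in \citet{dw} and \citet{bdw}, we use strong approximation only from points far inside the half-plane. We cut the path into stages, during each of which its scale at least doubles, and replace the stages by the diffusion one at a time, in the manner of Lindeberg. Coupling errors are absorbed by Cameron--Martin shifts, a device used for persistence problems by \citet{ad}. The main ingredient is a transport inequality for the conditioned diffusion whose constant does not depend on the time horizon. It is proved in the last two sections.

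\subsection{The random walk and its conditioned versions}
Let $X,X_1,X_2,\dots$ be i.i.d.\ with $\E X=0$, $\E X^2=1$ and $\E|X|^p<\infty$ for a fixed $p>2$. We speak of the \emph{Cram\'er case} if $\E e^{c|X|}<\infty$ for some $c>0$. For $z=(x,y)$ with $x\ge0$ put
\[
S(n)=y+X_1+\dots+X_n,\qquad T(n)=x+S(1)+\dots+S(n),
\]
$Z=(T,S)$, $\tau=\inf\{n\ge1:T(n)\le0\}$ and $u(n,z)=\pr_z(\tau>n)$. For real $t$ let $S(t)=S(\lceil t\rceil)$ and $T(t)=x+\int_0^tS(s)ds$. Then $\tau>n$ means that $T>0$ on $(0,n]$.

By Theorem 1 of \citet{dw}, $u(n,z)\sim\varkappa V(z)n^{-1/4}$, where $\varkappa$ is an absolute constant and $V$ is harmonic for the killed chain (for $x=0$, condition on the first step). Moreover, $V(z)>0$ whenever the killed chain can reach the positive quadrant. We write $\pr^n_z=\pr_z(\cdot\,|\tau>n)$, denote the $V$-transform by $\pr_z^\infty=\pr_z^{(V)}$, and put $u(\infty,z)=V(z)$.

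\subsection{On the limiting processes}
Let $B$ be a Brownian motion started at $y$ and $U_t=x+\int_0^tB_sds$, so that $W=(U,B)$ is the Kolmogorov diffusion. Put $\tau^{bm}=\inf\{t>0:U_t\le0\}$, $\bar u(t,z)=\pr_z(\tau^{bm}>t)$, $\cF_t=\sigma(W_s,s\le t)$ and $\cG_t=\sigma(W_s,s\ge t)$. The natural scaling is $a_t(x,y)=(t^{-3/2}x,t^{-1/2}y)$. Let $\alpha(x,y)=\max\{|x|^{1/3},|y|\}$ and
\[
K=(0,\infty)\times[0,\infty),\qquad \Sigma=\{z\in K:\tfrac12\le\alpha(z)\le1\}.
\]
By \citet{gjw}, $\bar u(t,z)\sim\varkappa h(z)t^{-1/4}$ for $x>0$, with a positive harmonic function $h$. We put $\bar u(\infty,z)=h(z)$.

Let $Q^L_{s,z}$ be the law of $W$ started from $z$ at time $s$ and conditioned on $U>0$ up to time $L$. For $L=\infty$ this means the $h$-transform. We abbreviate $Q^L_z=Q^L_{0,z}$. The weak limits as $z\to0$ are the Kolmogorov meander $Q^L_0$ of length $L$ and the $h$-process $Q^\infty_0=\pr_0^{(h)}$, see \citet{bdw} and \citet{gjw}.

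We compare paths on a finite interval $[0,L]$ through the supremum norm of their second coordinates, which are set to zero before the starting time. All our paths are continuous outside a fixed finite set, so they lie in a separable Banach space. Let $\Was$ be the Wasserstein distance of order $p$ on this space, and let $p'=p/(p-1)$. For a Lipschitz functional $F$, let $|\nabla F|(\omega)$ be the limit of its Lipschitz constants on balls shrinking to $\omega$. This function is upper semicontinuous.

\begin{proposition}\label{prop:transport}
Let $z\in\Sigma$, $L<\infty$, $Q=Q^L_z$, $M\ge1$, and let $g$ be $\cF_M$-measurable. For every bounded Lipschitz $F$ with $Q[F]=0$,
\[
|Q[gF]|\le CM^C\,\|g\|_{L^{4p}(\pr_z)}\,\big\||\nabla F|\big\|_{L^{p'}(Q)},
\]
where $C$ depends only on $p$.
\end{proposition}

\begin{proposition}\label{prop:start}
{\rm(a)} For $z\in K$, $z'\in K\cup\{0\}$ and $0\le s\le L<\infty$,
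\[
\Was(Q^L_{s,z},Q^L_{z'})\le C(\sqrt s+\alpha(z)+\alpha(z')).
\]
{\rm(b)} The laws $Q_0^\infty$ and $Q^\infty_{s,z}$, $s\ge0$, $z\in(0,\infty)\times\R$, coincide and are trivial on $\bigcap_t\cG_t$.
\end{proposition}

\subsection{Main results}
Fix a starting point $z$ with $V(z)>0$. For a coupling of the walk and the diffusion put $\Delta_n=\sup_{t\le n}|S(t)-B_t|$. This also controls the first coordinate, since $|T(t)-U_t|\le x+t\Delta_n$ when $W$ starts at $0$.

\begin{theorem}\label{thm:meander}
There are couplings of $\pr_z(\cdot\,|\tau>n)$ with the Kolmogorov meander of length $n$ such that
\[
\E[\Delta_n^p]=o(n),\qquad n\to\infty.
\]
\end{theorem}

Let $\pi_n$ be the Prokhorov distance, for the uniform norm on $[0,1]$, between the law of $X^{(n)}(t)=a_nZ(\lfloor nt\rfloor)$ given $\tau>n$ and the meander of length one. Theorem 1 of \citet{bdw} corresponds to $\pi_n\to0$. Under the same assumption we obtain the following.

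\begin{corollary}\label{cor}
We have $\pi_n=o(n^{-(p-2)/(2p+2)})$. Conversely, if $\pi_n=O(n^{-(q-2)/(2q+2)})$ for some $q>2$, then $\pr(|X|>t)=O(t^{-q})$.
\end{corollary}

Thus the exponents in Theorem \ref{thm:meander} and Corollary \ref{cor} cannot be improved for any step distribution that has no moment of order above $p$. For the $h$-transforms, a single coupling works for all times.

\begin{theorem}\label{thm:h}
{\rm(a)} Let $q>2$. The laws $\pr_z^{(V)}$ and $\pr_0^{(h)}$ can be coupled so that $\Delta_n=o(n^{1/q})$ almost surely if and only if $\E|X|^q<\infty$.

{\rm(b)} They can be coupled so that $\Delta_n=O(\log n)$ almost surely if and only if $\E e^{c|X|}<\infty$ for some $c>0$.
\end{theorem}

Part (a) with $q=p$ contains Theorem 3 of \citet{bdw}, with $2+\delta$ moments in place of $5/2+\delta$. The logarithmic rate also holds for the meander.

\begin{theorem}\label{thm:cramer}
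In the Cram\'er case there are a constant $C$ and couplings of $\pr_z(\cdot\,|\tau>n)$ with the meander of length $n$ such that $\pr(\Delta_n>C\log n)\to0$. For every $p$ there are also couplings with $\|\Delta_n\|_p=O(\log^2n)$.
\end{theorem}

We do not obtain the exponential tail bound $\pr(\Delta_n>C\log n+t)\le Ce^{-ct}$, which holds without conditioning. In the Cram\'er case our results therefore give $\pi_n\le n^{-1/2+o(1)}$, but not $\pi_n=O(n^{-1/2}\log n)$. Bridges are not treated here.

\paragraph{\bf Notation.} The letters $c,C$ stand for positive constants that may differ at each occurrence. They may depend on $p$ and on the law of $X$, and in the proofs of the theorems also on the fixed starting point. We write $\osc_if$ for the oscillation of $f$ on $[i-1,i]$.

\section{Proof of the rate of convergence towards the meander}

We first record two simple bounds. Monotonicity in the starting point, scaling and the asymptotics of $\bar u$ give $\bar u(t,w)\le C\alpha(w)^{1/2}t^{-1/4}$ for all $w$, and $\bar u(t,z)\ge c(1+t)^{-1/4}$ for $z\in\Sigma$. Distinguishing $L\ge2t$ and $L<2t$, we get for $z\in\Sigma$ and finite $t\le L\le\infty$
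\begin{equation}\label{weight}
\frac{\bar u(L-t,w)}{\bar u(L,z)}\le C\min\big\{(1+L)^{1/4},\,(1+\sqrt t+\alpha(w))^{1/2}\big\}.
\end{equation}
Hence, for $M,q\ge1$ and $\cF_M$-measurable $g$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{dom}
\|g\|_{L^q(Q^L_z)}\le CM\|g\|_{L^{2q}(\pr_z)},\qquad z\in\Sigma.
\end{equation}

Proposition \ref{prop:transport} will be combined with the following known comparison, see \citet{peyre} and \citet{ledoux}.

\begin{lemma}\label{lem:dual}
Let $\mu,Q$ be probability measures on the path space. If $|\mu[F]|\le A\||\nabla F|\|_{L^{p'}(Q)}$ for all bounded Lipschitz $F$ with $Q[F]=0$, then $\Was(\mu,Q)\le pA$.
\end{lemma}

\begin{proof}
Put $F_\theta(\omega)=\inf_{\omega'}\{F(\omega')+\|\omega-\omega'\|^p/(p\theta^{p-1})\}$. This function is Lipschitz in $\theta$ and $\omega$, and $\partial_\theta F_\theta\le-|\nabla F_\theta|^{p'}/p'$ for almost all $\theta$ \citep[Section 3]{acd}. Let $\mu_\theta=\mu+(1-\theta)^p(Q-\mu)$ and $s=(1-\theta)^{p-1}\||\nabla F_\theta|\|_{L^{p'}(Q)}$. Then
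\[
\frac d{d\theta}\mu_\theta[F_\theta]\le pAs-\frac{s^{p'}}{p'}\le\frac{(pA)^p}p.
\]
So $\mu[F_1]-Q[F]\le(pA)^p/p$, and Kantorovich duality gives the claim.
\end{proof}

\subsection{Coupling on one block}
Let $N$ be a large integer and $Y(t)=N^{-1/2}S(Nt)$. We need a coupling whose error is, apart from a very unlikely event, bounded independently of the main part of the Brownian motion. Fix $r=16p$. With a small $\kappa=\kappa(p)>0$ put
\[
\gamma_N=N\,\E\min\{|X|N^{-1/p},\,|X|^rN^{-r/p}\}+N^{-\kappa}.
\]
Then $\gamma_N/N$ decreases. Summing two geometric series shows that $\sum_\ell\gamma_{4^\ell}\le C(1+\E|X|^p)$. In particular $\gamma_N\to0$. Define
\[
\eps_N=\delta_NN^{1/p-1/2},\qquad \delta_N=\sup_{m\ge N}\Big(\gamma_m^{1/r}+\E[|X|^p;|X|^p>m]^{1/p}\Big)\downarrow0.
\]
For the statements about the Cram\'er case we use $\eps_N=N^{-1/2}\log N$ instead. In both cases $\eps_N$ decreases for large $N$, and $\sum_{k\ge0}\eps_{4^kN}\le C\eps_N$.

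\begin{lemma}\label{lem:block}
One can construct $X_1,\dots,X_N$, Brownian motions $B',B''$ on $[0,1]$ with variances $1-v_N$ and $v_N\le C\gamma_N^2$, and variables $\xi^{(1)},\xi^{(2)}$ such that, for $B=y+B'+B''$,
\[
\sup_{t\le1}|Y(t)-B_t|\le\xi:=\xi^{(1)}+\xi^{(2)}+\xi^{(3)},\qquad \xi^{(3)}=\frac2{\sqrt N}\sum_{k\le N}|X_k|\one_{\{|X_k|^p>N\}},
\]
and the following hold.
\begin{itemize}
\item[(i)] $B'$, $(B'',\xi^{(2)})$ and $(X_k\one_{\{|X_k|^p>N\}})_{k\le N}$ are independent.
\item[(ii)] $\xi^{(1)}\in\{0\}\cup[1,\infty)$ and $\|\xi^{(1)}\|_r\le C/N$.
\item[(iii)] $\xi^{(2)}\ge1/N$ and $\E(N^{1/2-1/p}\xi^{(2)})^r\le C\gamma_N$.
\end{itemize}
In the Cram\'er case one can instead have {\rm(ii)} with $B''=0$, $\xi^{(2)}=C\eps_N$ and $\xi^{(3)}=0$. In both cases $\|\xi^{(1)}\|_r+\|\xi^{(2)}\|_r+\E\xi^{(3)}\le C\eps_N$.
\end{lemma}

\begin{proof}
By \citet{sakh}, for $q\ge2$, independent centered variables $\zeta_k$ can be coupled with independent centered Gaussian variables of the same variances so that the maximal difference of the partial sums has $q$-th moment at most $C_q\sum\E|\zeta_k|^q$.

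Let $a=N^{1/p}$ and $b=a^{1-1/p}$. Take three independent i.i.d.\ sequences. The variable $X_k'$ has the law of $X$ given $|X|\le b$, the variable $X_k''$ has the law of $X\one_{\{|X|>b\}}$ given $|X|\le a$, and $X_k'''$ has the law of $X\one_{\{|X|>a\}}$. Let $X_k$ equal $X_k'''$ if this is nonzero, otherwise $X_k''$ if this is nonzero, and otherwise $X_k'$. Then $X_k$ has the law of $X$, $X_k\one_{\{|X_k|>a\}}=X_k'''$, and
\[
X_k=X_k'+X_k''-X_k'\one_{\{|X_k|>b\}}+(X_k'''-X_k'')\one_{\{X_k'''\ne0\}}.
\]
Since $\E X=0$, we may center all four terms. The partial sums of the last one are then bounded by $2\sum|X_k'''|+2N\E|X_1'''|$.

Apply Sakhanenko's theorem to $(X_k')$ with a large exponent $q$. Apply it independently to $(X_k'')$ with exponent $r$, and call this error $\Delta''$. Interpolate the Gaussian sums to Brownian motions. We have $\operatorname{Var}X_1''\le Cb^{2-p}$ and
\[
s^2:=\operatorname{Var}X_1'+\operatorname{Var}X_1''=\E[X^2;|X|\le a]+O(b^{-p})=1+O(N^{2/p-1}).
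\]
Dividing the Brownian motions by $s$ and rescaling gives $B'$ and $B''$.

Before rescaling, the remaining error $\xi^0$ has four sources: the coupling of $(X_k')$, the third term above, the division by $s$, and the oscillation of Brownian motion between integer times. Using Rosenthal's inequality for the second of these, we get
\[
\|\xi^0\|_q\le C_q\big(N^{1/q}b+(Nb^{-p})^{1/2}+N^{2/p-1/2}+\sqrt{\log N}\big)\le C_qN^{1/p-2\kappa}
\]
for small $\kappa$ and all large $q$. Put
\[
\xi^{(1)}=\Big(1+\frac{\xi^0}{\sqrt N}\Big)\one_{\{\xi^0>N^{1/p-\kappa}\}},\qquad \xi^{(2)}=\frac{N^{1/p-\kappa}+\Delta''+2N\E|X_1'''|}{\sqrt N}.
\]
Then (i) is clear, and (ii) holds for large $q$. Part (iii) follows from $\E(\Delta'')^r\le CN\E[|X|^r;|X|\le a]$ and the definition of $\gamma_N$.

In the Cram\'er case, \citet{kmt} give a coupling whose total error $\xi^0$ satisfies $\pr(\xi^0>C\log N+t)\le Ce^{-ct}$. Define $\xi^{(1)}$ as above, with a large multiple of $\log N$ as the threshold.
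\end{proof}

\subsection{The length of a stage}
Let $n\le\infty$ be the horizon and let $\alpha(z)\le\sqrt N$. Call a step \emph{large} if $|X_i|>\sqrt N$. If $n\le N$, put $\sigma=n$. Otherwise put
\[
\sigma=n\wedge\min\Big\{k\ge1:\ S(k)\ge2\sqrt N,\text{ and }N\mid k\text{ or }\max_{i\le k}|X_i|>\sqrt N\Big\}.
\]
The path up to $\sigma$ is a \emph{stage of scale $N$}. Thus the level $2\sqrt N$ is checked at multiples of $N$ until a large step occurs, and at all times from then on.

In this subsection and in the proof of Lemma \ref{lem:stage} we rescale time by $N$ and space by $a_N$. We keep the letters $z,\sigma,\tau,Z$, and write $L=n/N$ and $\eps=\eps_N$. On the blocks $[i-1,i]$ we use independent copies of the coupling of Lemma \ref{lem:block}, with errors $\xi_i$. This defines $B',B''$ and $W=(U,B)$ for all times. Put
\begin{gather*}
\Xi_j=\xi_1+\dots+\xi_j,\qquad \Lambda=1+\sup_{0<t\le1}t^{-1/3}|B_t-y|,\\
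\Upsilon_j=\Lambda^3\Big(j+\max_{t\le j}|B_t|\Big),\qquad \cM=1+\sqrt\sigma+\max_{t\le\sigma}|Y(t)|.
\end{gather*}
We write $\Xi,\Upsilon$ for the values at $j=\lceil\sigma\rceil$. Note that $\alpha(Z(\sigma))\le C\cM$ and $\cM\le2\Upsilon+\Xi$.

\begin{lemma}\label{lem:length}
Uniformly in large $N$, in $L$ and in $\alpha(z)\le1$:
\begin{itemize}
\item[(i)] $\pr(\sigma\wedge\tau>j\,|\,X_k)\le Ce^{-cj}$ for all $j,k$. For each fixed $C_0$, the event $\{U>0\text{ on }(0,j],\ B_i\le C_0\text{ for }i=1,\dots,j\}$ also has probability at most $Ce^{-cj}$.
\item[(ii)] $\E[(\Upsilon\Xi)^p;\tau>\sigma]\le C\eps^p$ and $\E[\cM^p;\tau>\sigma]\le C$. In the Cram\'er case, $p$ may be replaced by $2p$.
\item[(iii)] $\E[\cM^q;\tau>\sigma,\text{ no large step up to }\sigma]\le C_q$ for every $q$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\eta_i$ be the maximal modulus of the partial sums of $N^{-1/2}X_l\one_{\{|X_l|\le\sqrt N\}}$ within block $i$. The summands are bounded by one, and so are their total variance and the modulus of their total mean. Hence $\E e^{\eta_i}\le C$, and $\sum_{i\le j}\eta_i\le C_1j$ outside an event of probability $Ce^{-j}$. This remains true given $X_k$.

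For $t<\sigma$ in block $i$ we have $Y(t)\le2+\eta_i$, whether or not a large step has occurred. On $\{\tau>j\}$ we have $\int_0^jY>-1$. So if $\sigma\wedge\tau>j$ and $\sum_{i\le j}\eta_i\le C_1j$, then at least $j/2$ blocks contain a time with $Y\ge-2C_1-6$. From such a time, by the central limit theorem, the walk is above $2$ at the end of the next block with probability at least $c$. This would end the stage. At least $j/4-1$ successive trials of this kind must therefore fail, and at most one of them involves $X_k$. The proof for $W$ is the same, with $\eta_i=\osc_iB$.

(ii) Decompose according to $\lceil\sigma\rceil=j$, which implies $\sigma\wedge\tau>j-1$. All moments of $\Upsilon_j$ grow polynomially in $j$. So (i) and H\"older's inequality bound $\E[\Upsilon^q;\tau>\sigma]$ for all $q$, and give the required bound for the contributions of $\xi^{(1)}$ and $\xi^{(2)}$, even with exponent $2p$.

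Let $\nu$ be the number of $k\le jN$ with $|X_k|^p>N$. Then
\[
\Big(\sum_{i\le j}\xi_i^{(3)}\Big)^p\le CN^{-p/2}\nu^{p-1}\sum_{k\le jN}|X_k|^p\one_{\{|X_k|^p>N\}}.
\]
Given $X_k$ with $|X_k|^p>N$, the process $B$ is still a Brownian motion, and $\nu-1$ is binomial with mean at most $Cj$. By (i), $\E[\Upsilon_j^p\nu^{p-1};\sigma\wedge\tau>j-1\,|\,X_k]\le Ce^{-cj}$ for such $X_k$. Summing over $k$ and $j$ gives $CN^{1-p/2}\E[|X|^p;|X|^p>N]\le C\eps^p$.

(iii) Without large steps, $\cM\le2+\sqrt j+\sum_{i\le j}\eta_i$ on $\{\lceil\sigma\rceil=j\}$. Now use (i).
\end{proof}

\subsection{Replacing one stage by the diffusion}
The next lemma is stated in the original units. Let $z\in K$ and $N=\lceil\alpha(z)^2\rceil$. Let $H$ be the law of the path that follows the walk under $\pr^n_z$ for one stage of scale $N$, and then continues with the law $Q^n_{\sigma,Z(\sigma)}$.

\begin{lemma}\label{lem:stage}
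There is $N_*$ such that the following hold for $N\ge N_*$ and $1\le n\le\infty$.
\begin{itemize}
\item[(a)] $|u(n,z)/\bar u(n,z)-1|\le C\eps_N$.
\item[(b)] If $n<\infty$, then $\Was(H,Q^n_z)^p\le C(\sqrt N\eps_N)^p(1+n/N)^{1/4}$. In the Cram\'er case the last factor can be omitted.
\item[(c)] There is a measure $\Pi$ on pairs of paths, of mass at least $1-C\eps_N$, whose marginals are dominated by $H$ and $Q^n_z$. Under $\Pi$ the stage has no large step, and both coordinates of the two paths coincide after time $\sigma+N$. Their distance $e$ satisfies
\[
\Pi(e>\theta N^{1/p})\le C\theta^{-r}\gamma_N,\qquad0<\theta\le1.
\]
In the Cram\'er case, $e\le C\log N$ instead.
\end{itemize}
\end{lemma}

\begin{proof}
After rescaling, $z\in\Sigma$. Write $Q=Q^L_z$ and $\bar u=\bar u(L,z)$.

\textbf{Step 1: absorbing the coupling error.}
With a small constant $c_0\le1/8$, chosen in Step 2, let
\[
J=\min\{j\ge1:\sigma\le j\text{ or }\Lambda^3\Xi_j>c_0\},\qquad\Gamma=\{\Lambda^3\Xi_J\le c_0\}.
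\]
Then $J\le\lceil\sigma\rceil$, and $J$ is bounded because $\xi_i\ge1/N$. The jumps of $Y$ in block $i$ are at most $2\xi_i$. So on $\Gamma$ the stage has no large step, and $\sigma=J\wedge L$. Put $J^*=J$ on $\Gamma$ and $J^*=J-1$ otherwise. The event $\{i\le J^*\}$ is determined by the first $i$ blocks.

Let $D_i$ vanish on $[0,i-1]$ and have derivative $\dot D_i(t)=(Y-B)(t\wedge i)-(Y-B)(i-1)$ afterwards. Then $|\dot D_i|\le\xi_i$, the function $D_i$ is affine on $[i,\infty)$, and the integrated walk equals $U+\sum_iD_i$. On $\Gamma$, the path
\[
\hat U=U+\sum_{i\le J}D_i
\]
follows the integrated walk up to time $J$ and continues as a free Kolmogorov diffusion.

Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$, is positive on $(0,1)$ and vanishes on $[1,\infty)$. Put $\chi_i=\chi(\cdot-i)$ and
\[
\tilde U=U+\sum_{i\le J^*}(1-\chi_i)D_i,\qquad D=\sum_{i\le J^*}\chi_iD_i.
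\]
Then $\hat U=\tilde U+D$ on $\Gamma$, and
\begin{equation}\label{D}
|D(t)|\le2\Xi_{J^*}\min\{t,1\}\one_{\{t\le J+1\}},\qquad|\dot D|\le C\max_{i\le J^*}\xi_i.
\end{equation}

Let $\tilde B$ be the derivative of $\tilde U$ and $\tilde W=(\tilde U,\tilde B)$. We have $\tilde B=y+\tilde B'+B''$ with $\tilde B'=B'+\int_0^\cdot\beta(t)dt$, where $\beta=0$ on $[0,1]$. On $[i,i+1]$ the drift $\beta$ is smooth, vanishes at both ends, is determined by the first $i$ blocks, and satisfies $|\beta|+|\dot\beta|\le C\xi_i\one_{\{i\le J^*\}}$. Define $\tilde\pr$ by $d\pr=\mathcal E\,d\tilde\pr$, where
\[
\mathcal E=\exp\Big\{\frac1{1-v_N}\Big(\int\beta\,d\tilde B'-\frac12\int\beta^2dt\Big)\Big\}.
\]
Let $\mathcal A$ be the $\sigma$-field generated by $B''$ and all $\xi_i^{(2)},\xi_i^{(3)}$. Apply the Cameron--Martin theorem block by block, conditionally on $\mathcal A$. It shows that under $\tilde\pr$ the process $\tilde B'$ is a Brownian motion of variance $1-v_N$, independent of $\mathcal A$, and that the law on $\mathcal A$ is unchanged. In particular $\tilde W$ is a Kolmogorov diffusion. Moreover, the first $j$ blocks are independent of the later increments of $\tilde B'$ and of the later blocks of $\mathcal A$.

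Since $\int\beta^2\le C$, all moments of $\mathcal E^{\pm1}$ are bounded. Put $\Lambda_j=\Lambda+\max_{i\le j+2}\osc_i\tilde B'$. Then $\tilde\E e^{q\Lambda_j}\le C_qj$ for every $q$, and integration by parts gives
\begin{equation}\label{logE}
|\log\mathcal E|\le C\Xi_{J^*}\Lambda_J\le C\Lambda_J.
\end{equation}
Let $\tilde Q$ be $\tilde\pr$ conditioned on $\tilde U>0$ on $(0,L]$, or the corresponding $h$-transform if $L=\infty$. Under $\tilde Q$ the process $\tilde W$ has law $Q$.

\textbf{Step 2: the boundary layer.}
Fix a smooth nondecreasing $\phi$ on $[0,\infty)$ with $\phi(t)=t^2$ near $0$ and $\phi=1$ on $[1,\infty)$. Put $\phi_j=\phi\chi_{j+1}$. For $j$ with $j-1<L$ let $O_j=(0,j+2)\cap(0,L]$ and
\[
\lambda=\lambda_j=\inf_{O_j}\frac{\tilde U}{\phi_j},\qquad I_j=\one\{\tilde U+D>0\text{ on }O_j\},\qquad\mathcal K_j=\{\tilde U>0\text{ on }[j+2,L]\}.
\]
Then $\tilde U$ is positive on $(0,L]$ exactly on $\mathcal K_j\cap\{\lambda>0\}$. On $\Gamma\cap\{J=j\}$, the path $\hat U$ is positive on $(0,L]$ exactly on $\mathcal K_j\cap\{I_j=1\}$.

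We claim that on $\Gamma\cap\{J=j\}$
\begin{equation}\label{layer}
I_j\ne\one_{\{\lambda>0\}}\quad\Longrightarrow\quad|\lambda|\le C_2\Lambda^3\Xi_j\le1.
\end{equation}
Let $t_0=(8\Lambda)^{-3}$. For $t\le t_0$ we have $|B_t-y|\le1/8$. Since $y\ge1/2$ or $x\ge1/8$, it follows that $\tilde U_t\ge3t/8>|D(t)|$. For $t\ge t_0$, \eqref{D} gives $|D(t)|\le C_2\Lambda^3\Xi_j\phi_j(t)$. Hence $I_j=1$ implies $\lambda\ge-C_2\Lambda^3\Xi_j$, and $I_j=0$ implies $\lambda\le C_2\Lambda^3\Xi_j$. Choosing $c_0\le1/C_2$ proves \eqref{layer}.

We now spread this thin layer along the direction $\phi_j$. Write
\[
\tilde B'=B^\perp+\Theta\dot\phi_j,\qquad\Theta=\|\ddot\phi_j\|_2^{-2}\int\ddot\phi_j\,d\tilde B'.
\]
Under $\tilde\pr$, $\Theta$ is a centered Gaussian variable, independent of $\mathcal B=\sigma(B^\perp,\mathcal A)$. Its variance is bounded above and below, and $|\Theta|\le C\Lambda_j$. The events $\mathcal K_j\subset\{\lambda>-\infty\}$ belong to $\mathcal B$, and on the second one $\lambda-\Theta$ is $\mathcal B$-measurable. Given $\mathcal B$, the path $\tilde B$ thus ranges over a line parametrized by $\lambda$, and $\lambda$ has a Gaussian density $\varphi$. Between any two points of this line with $|\lambda|\le1$,
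\begin{equation}\label{line}
\begin{gathered}
\tilde B,\ \Lambda\text{ and }\Lambda_j\text{ change by at most }C,\\
\varphi\text{ changes by a factor of at most }e^{C\Lambda_j}.
\end{gathered}
\end{equation}

For a variable $G$ that vanishes when $|\lambda|>1$, put
\[
\overline G=\one_{\{0<\lambda<1\}}\frac{\tilde\E[G|\mathcal B]}{\varphi(\lambda)}.
\]
Let $\langle f\rangle$ be the Lebesgue average of a path functional $f$ over the segment $0<\lambda<1$ of the line. Conditioning on $\mathcal B$ gives, for $L<\infty$,
\begin{equation}\label{average}
\bar u^{-1}\tilde\E[G\langle f\rangle;\mathcal K_j]=\tilde Q[\overline Gf(\tilde B)].
\end{equation}

Let $R$ be any function of the walk up to $\sigma$ with $|R-1|\le C\eps\le1$. Put
\begin{gather*}
\mathsf w=R\mathcal E\one_\Gamma,\qquad G_j=\one_{\{J=j\}}\mathsf w\,(I_j-\one_{\{\lambda>0\}}),\\
g_j=\one_{\{J=j,\lambda>0\}}(\mathsf w-1)+\overline{G_j},\qquad g_j^*=\one_{\{J=j,\lambda>0\}}|\mathsf w-1|+\overline{|G_j|}.
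\end{gather*}
These variables are determined by the first $j+2$ blocks, and $|g_j|\le g_j^*$. For $L<\infty$ define a measure $\mu$ on paths by
\[
\mu[F]=\bar u^{-1}\E\big[R\,F(\tilde B+\lambda_J^-\dot\phi_J);\ \Gamma,\ \hat U>0\text{ on }(0,L]\big],
\]
where $\lambda^-=\max\{-\lambda,0\}$. Passing to $\tilde\pr$, we find
\begin{align*}
\mu[F]-Q[F]={}&\sum_j\tilde Q[(\mathsf w-1)F(\tilde B);J=j]\\
&+\sum_j\bar u^{-1}\tilde\E[G_jF(\tilde B+\lambda^-\dot\phi_j);\mathcal K_j].
\end{align*}
If $G_j\ne0$, then by \eqref{layer} the last argument of $F$ lies on the segment $0\le\lambda\le1$. Its $F$-value thus differs from $\langle F\rangle$ by at most $C\langle|\nabla F|\rangle$. By \eqref{average},
\begin{equation}\label{main}
\Big|\mu[F]-Q[F]-\sum_j\tilde Q[g_jF(\tilde B)]\Big|\le C\sum_j\tilde Q\big[g_j^*|\nabla F|(\tilde B)\big].
\end{equation}

\textbf{Step 3: the size of $g_j^*$.}
With a large constant $C_0$ let
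\[
E_j=\{\tilde U>0\text{ on }(0,j-1],\ \tilde B_i\le C_0\text{ for }i=1,\dots,j-1\}.
\]
By Lemma \ref{lem:length}(i), $\tilde\pr(E_j)\le Ce^{-cj}$. If $J\ge j$, then $Y(i)<2$ and $|Y(i)-\tilde B_i|\le C$ for $i<j$. Together with \eqref{line}, this shows that $g_j^*$ vanishes outside $E_j$. We claim that
\begin{equation}\label{pointwise}
g_j^*\le Ce^{C\Lambda_j}(\eps+\Xi_j)\one_{E_j}.
\end{equation}
For the term $|\mathsf w-1|$ this follows from \eqref{logE} on $\Gamma$, and from $1<\Lambda^3\Xi_j/c_0$ off $\Gamma$. For the other term, note that on $\Gamma\cap\{J=j\}$ all $\xi_i^{(1)}$ with $i\le j$ vanish. There $\Xi_j$ equals the $\mathcal B$-measurable variable $\Xi_j^\circ=\sum_{i\le j}(\xi_i^{(2)}+\xi_i^{(3)})$. By \eqref{layer} and \eqref{line}, on each line $G_j$ is supported by an interval of length at most $C\Lambda^3\Xi_j^\circ$. By \eqref{logE}, $|G_j|\le Ce^{C\Lambda_j}$. The bound on $\varphi$ in \eqref{line} now gives \eqref{pointwise}.

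Take the conditional expectation of \eqref{pointwise}, first given $(\tilde B',B'')$ and then given $\tilde B$. The first conditioning replaces $\xi_i^{(3)}$ by its mean, which is at most $C\eps$. The variables $\xi_i^{(1)},\xi_i^{(2)}$ have norm at most $C\eps$ in $L^{8p}(\tilde\pr)$, because $r=16p$. H\"older's inequality yields
\begin{equation}\label{source}
\big\|\tilde\E[g_j^*|\tilde B]\big\|_{L^{4p}(\tilde\pr)}\le C\eps e^{-cj}.
\end{equation}
The conditional expectations of $g_j$ and $g_j^*$ depend only on $\tilde B$ up to time $j+2$.

\textbf{Step 4: proof of (a).}
Let $L<\infty$ and take $R=1$, $F=1$ in \eqref{main}. By \eqref{source} and \eqref{dom},
\[
\big|\bar u^{-1}\E[\bar u(L-\sigma,Z(\sigma));\tau>\sigma,\Gamma]-1\big|\le C\eps.
\]
Off $\Gamma$ we have $\Lambda^3\Xi>c_0$, and hence
\begin{equation}\label{fail}
1\le\cM\le C\Upsilon\Xi\qquad\text{on }\Gamma^c.
\end{equation}
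By \eqref{weight} and Lemma \ref{lem:length}(ii), the restriction to $\Gamma$ can therefore be removed at a cost $C\eps^p$.

In the original units, $u(n,z)=\E_z[u(n-\sigma,Z(\sigma));\tau>\sigma]$. On $\{\tau>\sigma\}$, either $\sigma=n$ and both survival probabilities equal one, or $Z(\sigma)\in K$ and $\alpha(Z(\sigma))^2\ge4N$. Induction on $n$ shows that $u(n,z)/\bar u(n,z)$ lies between the two products $\prod_{k\ge0}(1\pm C\eps_{4^kN})$. This gives (a) for finite $n$, and for $n=\infty$ in the limit.

\textbf{Step 5: proof of (b).}
By (a) we may now take
\[
R=\frac{u(n-\sigma,Z(\sigma))}{\bar u(n-\sigma,Z(\sigma))}\cdot\frac{\bar u(n,z)}{u(n,z)}\quad\text{on }\{\tau>\sigma\},
\]
written in the original units, and $R=1$ elsewhere. The law $H$ is obtained by weighting the first $\lceil\sigma\rceil$ blocks with
\begin{equation}\label{Hweight}
\one_{\{\tau>\sigma\}}R\,\frac{\bar u(L-\sigma,Z(\sigma))}{\bar u}\le C\one_{\{\tau>\sigma\}}\min\{(1+L)^{1/4},\cM^{1/2}\}
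\end{equation}
and continuing the walk with $Q^L_{\sigma,Z(\sigma)}$. Its part on $\Gamma$ is the law of $\hat U$ under the weight that appears in the definition of $\mu$. Hence $H'=\mu+H(\Gamma^c)Q$ is a probability measure.

On $\Gamma$ we move $\tilde B+\dot D$ to $\tilde B+\lambda_J^-\dot\phi_J$. By \eqref{D} and \eqref{layer}, the displacement is at most $C\Upsilon\Xi$. On $\Gamma^c$ we condition on the first $\lceil\sigma\rceil$ blocks and couple the path with a sample from $Q$. By Proposition \ref{prop:start}(a) and \eqref{fail}, this costs at most $C\cM\le C\Upsilon\Xi$ in $L^p$. So \eqref{Hweight} and Lemma \ref{lem:length}(ii) give
\[
\Was(H,H')^p\le C\eps^p(1+L)^{1/4}.
\]
In the Cram\'er case we use the bound $\cM^{1/2}$ in \eqref{Hweight} and the Cauchy--Schwarz inequality, and get $C\eps^p$.

If $Q[F]=0$, then $H'[F]=\mu[F]$. Apply Proposition \ref{prop:transport} to $\tilde\E[g_j|\tilde B]$, and use H\"older's inequality and \eqref{dom} on the right of \eqref{main}. By \eqref{source},
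\[
|H'[F]|\le C\eps\sum_jj^Ce^{-cj}\,\big\||\nabla F|\big\|_{L^{p'}(Q)}.
\]
Lemma \ref{lem:dual} gives $\Was(H',Q)\le C\eps$, and (b) follows.

\textbf{Step 6: proof of (c).}
Let $\Pi$ be the law of the pair $(\tilde W+(D,\dot D),\tilde W)$ under $\min\{1,\mathsf wI_J\}\tilde Q$. Its marginals are dominated by $H$ and $Q$. On $\{J=j,\lambda>0\}$ we have $1-\min\{1,\mathsf wI_j\}\le|\mathsf w-1|+|G_j|$. By \eqref{average}, $\tilde Q[|G_j|]\le\tilde Q[\overline{|G_j|}]$. This also holds for $L=\infty$, where $\bar u^{-1}\one_{\mathcal K_j}$ is replaced by the $\mathcal B$-measurable factor $\one_{\{\tilde U_{j+2}>0\}}h(\tilde W_{j+2})/h(z)$. So the missing mass is at most $\sum_j\tilde Q[g_j^*]\le C\eps$.

The measure $\Pi$ is carried by $\Gamma$. By \eqref{D}, the paths coincide after time $J+1$, and their distance is at most $C\max_{i\le J}(\xi_i^{(2)}+\xi_i^{(3)})$. This settles the Cram\'er case.

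In general, let $A_i=\{\xi_i^{(2)}+\xi_i^{(3)}>c\theta N^{1/p-1/2}\}$. By Lemma \ref{lem:block}, $\pr(A_i)\le C\theta^{-r}\gamma_N$. By \eqref{weight}, the density of $\tilde Q$ with respect to $\tilde\pr$ on the first $i$ blocks is at most
\[
C\Big(i+\max_{t\le i-1}|\tilde B_t|\Big)(1+\osc_i\tilde B'+\osc_iB'').
\]
Independence therefore gives
\[
\tilde Q(A_i,\,J\ge i)\le\tilde Q(A_i\cap E_i)\le Ce^{-ci}(\pr(A_i)+\sqrt{v_N}).
\]
Summing over $i$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:meander}}\label{sec:sum}
Fix $N_0\ge\max\{N_*,\alpha(z)^2\}$ and put $\sigma_0=0$. If $\sigma_k<n$, let $\sigma_{k+1}$ be the end of a stage of scale $N_k$ that starts at $\sigma_k$ and has the remaining horizon $n-\sigma_k$. Here $N_k=\lceil\alpha(Z(\sigma_k))^2\rceil$ for $k\ge1$. Once $\sigma_k=n$, the sequence $(\sigma_k)$ stays constant. As long as $k\ge1$ and $\sigma_k<n$, we have $Z(\sigma_k)\in K$ and $N_k\ge4N_{k-1}$.

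Put $H_0=Q^n_0$. For $k\ge1$ let $H_k$ be the law of the path that follows $\pr^n_z$ up to $\sigma_k$ and continues with $Q^n_{\sigma_k,Z(\sigma_k)}$. For finite $n$ we have $H_n=\pr^n_z$. Since $u(n,z)\ge cn^{-1/4}$, the weight of the initial stage also satisfies the bound in \eqref{Hweight}, with a constant that depends on $z$ and $N_0$. Proposition \ref{prop:start}(a) and Lemma \ref{lem:length}(ii) give
\begin{equation}\label{first}
\Was(H_0,H_1)^p\le Cn^{1/4},\qquad\text{and }\Was(H_0,H_1)\le C\text{ in the Cram\'er case}.
\end{equation}

For $k\ge1$, couple $H_k$ and $H_{k+1}$ identically up to $\sigma_k$, and by Lemma \ref{lem:stage}(b) afterwards. Glue all these couplings together, and let $e_k$ be the distance between the paths with laws $H_k$ and $H_{k+1}$. Then $\Delta_n\le\sum_ke_k$. Given the path up to $\sigma_k<n$, with $k\ge1$, the $p$-th moment of $e_k$ is at most $C\delta_{N_k}^pN_k(1+n/N_k)^{1/4}$. Each interval $[4^\ell,4^{\ell+1})$ contains at most one $N_k$. Hence, by Minkowski's inequality,
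\[
\Big\|\sum_{k\ge1:\,N_k<n}e_k\Big\|_p\le C\sum_{\ell:\,4^\ell<n}\delta_{4^\ell}\big(4^{3\ell/4}n^{1/4}\big)^{1/p}=o(n^{1/p}).
\]

A stage with $N_k\ge n$ ends at time $n$, so there is at most one such stage. Let $N^\dagger$ be its scale, with $N^\dagger=0$ if there is none. We have $N_{k+1}\le CN_k\cM_k^2$, where $\cM_k$ is the variable $\cM$ of stage $k$. By \eqref{Hweight} and Lemma \ref{lem:length}(ii), the conditional mean of $N_{k+1}$ is at most $CN_k^{3/4}n^{1/4}$ when $N_k<n$. Summing over $k$ gives
\begin{equation}\label{last}
\E N^\dagger\le Cn.
\end{equation}
The error of this last stage thus has $p$-th moment at most $C\delta_n^pn=o(n)$. Together with \eqref{first}, this proves the theorem. \qed

Since $B$ is continuous, $\max_{k\le n}|X_k|\le2\Delta_n$. Therefore
\[
\sup_{t\le1}|X^{(n)}(t)-a_nW_{nt}|\le Cn^{-1/2}\Delta_n+n^{-3/2}\Big(x+\max_{t\le n}|B_t|\Big).
\]
By scaling and Proposition \ref{prop:start}(a), $\max_{t\le n}|B_t|$ has $L^p$-norm $O(\sqrt n)$. So the right-hand side has $p$-th moment $o(n^{1-p/2})$. Markov's inequality gives $\pi_n^{p+1}=o(n^{1-p/2})$, which is the first part of Corollary \ref{cor}.

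\section{Proof of the almost sure and logarithmic rates}

\subsection{Sufficiency in Theorem \ref{thm:h}}
In part (a) we may take $p=q$. Define $\sigma_k,N_k,H_k$ as above with $n=\infty$. All $\sigma_k$ are finite under $\pr_z^{(V)}$, by Lemma \ref{lem:length}(i) and the bound $V\le C(1+\alpha)^{1/2}$. This bound follows from Lemma \ref{lem:stage}(a) and monotonicity.

For $k\ge1$, apply Lemma \ref{lem:stage}(c) after time $\sigma_k$. This couples parts of $H_k$ and $H_{k+1}$ of mass at least $1-C\eps_{4^kN_0}$. On these parts we call stage $k$ \emph{successful}. The remaining parts are absolutely continuous with respect to $H_k$ and $H_{k+1}$. By Proposition \ref{prop:start}(b), after normalization they agree on the tail $\sigma$-field.

Two laws of random sequences that agree on the tail $\sigma$-field can be coupled so that the sequences eventually coincide \citep[Chapter 4]{th}. We apply this to the sequences of path segments of length one. We do so for the remaining parts, and also for $H_0$ and $H_1$. Gluing gives paths $\omega_k$ with laws $H_k$ on one probability space.

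By the Borel--Cantelli lemma, all but finitely many stages are successful. So $\omega_k$ stabilizes on bounded intervals, and the limit has law $\pr_z^{(V)}$. Every difference $\omega_{k+1}-\omega_k$ has bounded support. For large $k$, this support lies in $[\sigma_k,\sigma_{k+1}+N_k]\subset[\sigma_k,\sigma_{k+2})$, because a stage without large steps lasts at least as long as its scale. For the same reason $\sigma_k\ge N_{k-1}$. At any large time, at most two differences are therefore nonzero. It remains to show that almost surely $e_k=o(N_{k-1}^{1/p})$, and $e_k=O(\log N_{k-1})$ in the Cram\'er case.

Let $k\ge2$, and let $\Omega_k$ be the event that stage $k-1$ has no large step. By \eqref{Hweight} and Lemma \ref{lem:length}(iii), every moment of $\one_{\Omega_k}N_k/N_{k-1}$, given the path up to $\sigma_{k-1}$, is bounded. In particular $N_k\le N_{k-1}^2$ for all large $k$. This settles the Cram\'er case.

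In general, let $0<\eta\le1$. We use Lemma \ref{lem:stage}(c) with $\theta=\eta(N_{k-1}/N_k)^{1/p}$, and the monotonicity of $\gamma_N/N$. This gives
\begin{align*}
\pr\big(\Omega_k,\text{ stage }k\text{ successful},\ e_k>\eta N_{k-1}^{1/p}\big)
&\le C\eta^{-r}\E_z^{(V)}\Big[\Big(\frac{N_k}{N_{k-1}}\Big)^{1+r/p}\gamma_{N_{k-1}};\Omega_k\Big]\\
&\le C\eta^{-r}\E_z^{(V)}[\gamma_{N_{k-1}}].
\end{align*}
Since $\sum_k\gamma_{N_k}\le4\sum_\ell\gamma_{4^\ell}<\infty$, the Borel--Cantelli lemma finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:cramer}}
In the coupling of Subsection \ref{sec:sum} there are $O(\log n)$ stages with $N_k<n$, and each costs $O(\log n)$ in $L^p$. By \eqref{last}, so does the last stage. With \eqref{first} this gives $\|\Delta_n\|_p=O(\log^2n)$.

For the first assertion, keep the coupling \eqref{first} of $H_0$ and $H_1$. For $k\ge1$ use Lemma \ref{lem:stage}(c), and couple the remaining parts arbitrarily. With probability at least $1-C\eps_{N_0}$ all stages are successful. In that case at most two of their errors overlap, so $\Delta_n\le e_0+C\max_k\log N_k$. These constants do not depend on $N_0$. By \eqref{first} and \eqref{last},
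\[
\limsup_{n\to\infty}\pr(\Delta_n>C\log n)\le C\eps_{N_0}.
\]
Now let $N_0$ tend to infinity sufficiently slowly with $n$. \qed

\section{Optimality of the rates}

\subsection{The converse in Corollary \ref{cor}}
Let $m=\lfloor n/2\rfloor$. The events $\{\tau>m\}$ and $\{S(m)\ge4\sqrt n\}$ are increasing in the steps. By Harris' inequality and the central limit theorem, their intersection has probability at least $cu(n,z)$ for large $n$.

Put $A_k=\{t<|X_k|\le\sqrt n\}$ and $\vartheta=\pr(A_1)$, and assume $\vartheta>0$. Choose $\min\{n-m,\lceil1/(4\vartheta)\rceil\}$ indices in $(m,n]$. For each chosen $k$, consider the event that $A_k$ occurs, that $A_i$ fails for the other chosen indices, and that the partial sums of $X_{m+1},\dots,X_n$, with $X_k$ omitted, stay above $-2\sqrt n$. These events are disjoint, and by Kolmogorov's inequality each has probability at least $\vartheta/2$. On each of them, a walk with $S(m)\ge4\sqrt n$ stays positive up to time $n$. Thus
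\[
\pr^n_z\Big(\max_{k\le n}|X_k|>t\Big)\ge c\min\{1,\,n\pr(t<|X|\le\sqrt n)\}.
\]

Suppose that $\pi_n<d_n=Cn^{-(q-2)/(2q+2)}$, and let $t=t_n=3d_n\sqrt n$. Since the meander is continuous, the left-hand side is at most $d_n$. Hence $\pr(t_n<|X|\le\sqrt n)\le Cd_n/n\le Ct_n^{-q}$. As $t_n=o(\sqrt n)$ and $t_{n+1}\sim t_n$, we get $\pr(t<|X|\le2t)=O(t^{-q})$. Summing over dyadic intervals gives the claim. \qed

\subsection{Necessity in Theorem \ref{thm:h}}
Let $\psi(n)=n^{1/q}$ in (a) and $\psi(n)=\log n$ in (b). By \eqref{dom}, the Borel--Cantelli lemma and Proposition \ref{prop:start}(b), we have $B_{n+1}-B_n=O(\sqrt{\log n})$ almost surely under $\pr_0^{(h)}$. If the coupling exists, it follows that $X_n=O(\psi(n))$ almost surely under $\pr_z^{(V)}$.

Suppose that the moment condition fails. Since $\E X^2<\infty$, for every $A$ the numbers $\vartheta_n=\pr(A\psi(n)<|X|\le\sqrt n/2)$ then have infinite sum. By the sufficiency part with $q=p$, the events $A_n=\{S(n)\ge\sqrt n,\ \alpha(Z(n))\le C\sqrt n\}$ have $\pr_z^{(V)}$-probability at least $c_1>0$ for a suitable $C$ and all large $n$. Therefore $\sum\vartheta_n\one_{A_n}=\infty$ with probability at least $c_1/2$.

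By Lemma \ref{lem:stage}(a), $V$ is comparable to $\alpha^{1/2}$ on $K$ outside a bounded set. So on $A_n$ the conditional probability of $|X_{n+1}|>A\psi(n)$ is at least $c\vartheta_n$. By the conditional Borel--Cantelli lemma, $\limsup|X_n|/\psi(n)\ge A$ with probability at least $c_1/2$. Since $c_1$ does not depend on $A$, this is a contradiction. \qed

\section{On the conditioned Kolmogorov diffusion}

\subsection{Results from the literature}
Let $p_t(z;w)$ be the Gaussian transition density of $W$, and let $\bar p_t(z;w)$ be the density of the killed process. By \citet{mck}, under $\pr_{(0,y)}$ with $y>0$, the pair $(\tau^{bm},-B_{\tau^{bm}})$ has density $\sqrt y\,m_y(s,b)$ on $s,b>0$, where
\begin{equation}\label{mckean}
m_y(s,b)=\frac{6b^{3/2}}{\pi\sqrt{2\pi}\,s^{5/2}}\int_0^1\exp\Big\{-\frac2s\big(y^2+b^2+(3\theta-1)yb\big)\Big\}\frac{d\theta}{\sqrt\theta}.
\end{equation}
Moreover,
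\begin{equation}\label{marginal}
\int_0^\infty m_y(s,b)\,ds=\frac3{2\pi}\,\frac{b^{3/2}}{y^3+b^3},\qquad y\ge0.
\end{equation}
We put $m_y(s,b)=0$ for $s\le0$.

The origin is polar for $W$, so the zeros of $U$ at positive times are isolated. By Rice's formula, the points $(s,B_s)$ at which $U$ crosses zero upwards have intensity
\[
k_z(s,b)=b\,p_s(z;0,b),\qquad s,b>0.
\]

Finally, we need a Poincar\'e inequality. For $Q=Q^L_z$ with $z\in K$ and $t\le L<\infty$, and for bounded Lipschitz $F$,
\begin{equation}\label{poincare}
\begin{aligned}
\|F-Q[F|\cG_t]\|_{L^{p'}(Q)}&\le C\sqrt t\,\big\||\nabla F|\big\|_{L^{p'}(Q)},\\
\|F-Q[F]\|_{L^{p'}(Q)}&\le C\sqrt L\,\big\||\nabla F|\big\|_{L^{p'}(Q)}.
\end{aligned}
\end{equation}
Indeed, given $\cG_t$, the law of $B$ on $[0,t]$ is a Gaussian measure conditioned on a convex set. Unit vectors of its Cameron--Martin space have supremum norm at most $\sqrt t$. Expand the path in an orthonormal basis of this space. By Pr\'ekopa's theorem, the first $d$ coefficients have a log-concave density with respect to the standard Gaussian law. By \citet{caf}, their law is a $1$-Lipschitz image of the Gaussian law. It therefore satisfies the Gaussian $L^{p'}$-Poincar\'e inequality \citep{pisier}, whose constant does not depend on $d$. Now let $d\to\infty$, using the uniform convergence of the expansion and the upper semicontinuity of $|\nabla F|$. The second line of \eqref{poincare} follows in the same way.

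\subsection{Auxiliary lemmas}
The first lemma is an expansion at the origin. Its essential feature is the absence of terms of orders $1$ and $3/2$. Expansions of this kind for general kinetic equations were obtained analytically by \citet{kw1,kw2}. We derive the case we need from \eqref{mckean}.

\begin{lemma}\label{lem:expansion}
There is a function $\hat h$ with $|\hat h|\le C\alpha^{1/2}$ and $\hat h\circ a_t=t^{-1/4}\hat h$ that has the following property. For each measurable $f$ with $|f|\le1$ there is $c(f)$, with $|c(f)|\le C$, such that
\[
\big|\E_z[f(W_1);\tau^{bm}>1]-c(f)\hat h(z)\big|\le C\alpha(z)^{7/4},\qquad z\in(0,\infty)\times\R.
\]
Moreover, $c(1)\ne0$.
\end{lemma}

\begin{proof}
We may assume that $f$ vanishes on $\{x\le0\}$. For $s<1$ put $v(s,w)=\E_wf(W_{1-s})$ and $\Phi(s,w)=\E_w[f(W_{1-s});\tau^{bm}>1-s]$. Let both functions vanish for $s\ge1$. The function $v$ is bounded, and it has bounded derivatives near the origin. Hence, with bounded constants $v_0,v_1$,
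\begin{equation}\label{taylor}
|v(s,x,y)-v_0-v_1y|\le C(s+\alpha(x,y)^2)\qquad\text{for all }s\ge0,\ x,y\in\R.
\end{equation}
Double integrals below are over $s,b>0$. We write $\varrho=\sqrt s+b$, and $\iint_R$ denotes the integral over the shell $\{R\le\varrho\le2R\}$.

\textbf{Step 1: starting points on the boundary.}
Fix $s_0\ge0$ and $y>0$. Put $\varrho_0=\sqrt{s_0}+y$ and
\[
d(s,b)=\sqrt y\,\big(m_y(s-s_0,b)-m_0(s,b)\big).
\]
Since $\int_0^1(3\theta-1)\theta^{-1/2}d\theta=0$, the derivative of \eqref{mckean} in $y$ vanishes at $y=0$. On the shell $R=1$, the function $m_y(s-s_0,b)$ has bounded derivatives for small $y$ and $s_0$. Taylor's formula and scaling give
\[
\iint_R|d|\le C(\varrho_0/R)^{5/2}\quad\text{for }R\ge C\varrho_0,\qquad\iint_Rm_0=CR^{-1/2}\quad\text{for all }R.
\]
As $\sqrt y\,m_y$ is a probability density, summing over dyadic shells yields $\iint|d|\varrho^2\le C\varrho_0^2$. By \eqref{marginal},
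\[
\iint b\,d(s,b)\,ds\,db=-\frac{3y}{2\pi}\int_0^\infty\frac{b^{-1/2}}{1+b^3}\,db=-y.
\]

Put $c(f)=-\iint m_0(s,b)(v(s,0,-b)-v_0)$. This is bounded, because $|v(s,0,-b)-v_0|\le C\min\{\varrho,1\}$. The strong Markov property at $\tau^{bm}$ gives
\[
\Phi(s_0,0,y)=v(s_0,0,y)-v_0+c(f)\sqrt y-\iint d(s,b)\,(v(s,0,-b)-v_0).
\]
When we insert \eqref{taylor}, the two terms containing $v_1$ cancel. So $\Psi(s,b)=\Phi(s,0,b)-c(f)\sqrt b$ satisfies $|\Psi|\le C\varrho^2$. Since $\Phi$ is bounded, in fact
\begin{equation}\label{boundary}
|\Psi|\le C\min\{\varrho^2,\varrho^{1/2}\}\le C\varrho^{7/4}.
\end{equation}

\textbf{Step 2: general starting points.}
Let $x>0$, or $x=0$ and $y\ge0$. Decomposing at the last upcrossing before time $1$ gives $\Phi(0,z)=v(0,z)-\iint k_z(s,b)\Phi(s,0,b)$. The left-hand side vanishes for $z=0$. Hence
\begin{equation}\label{lastexit}
\Phi(0,z)=v(0,z)-v_0+\iint(k_0-k_z)\big(c(f)\sqrt b+\Psi\big).
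\end{equation}

We have $\iint_Rk_z\le C$ for all $z$ and $R$. By scaling it suffices to check this for $R=1$. For $s\ge1/4$ the density $p_s$ is bounded. The rest of the shell counts upcrossings before time $1/4$ with velocity at least $1/2$. Between two of these, $B$ must drop to zero, so their expected number is bounded.

Let $k'=\partial_yk_z|_{z=0}$. As in Step 1, Taylor's formula and scaling give
\[
\iint_R|k'|=\frac CR,\qquad\iint_R|k_z-k_0-yk'|\le C\Big(\frac{\alpha(z)}R\Big)^2\quad\text{for }R\ge C\alpha(z).
\]
Consequently $\hat h(z)=\iint(k_0-k_z)\sqrt b$ is well defined and has the stated properties. Furthermore, $\iint|k'\Psi|\le C$ and $\iint|k_z-k_0-yk'|\varrho^{7/4}\le C\alpha(z)^{7/4}$. For $\alpha(z)\le1$, \eqref{lastexit} becomes
\[
\Phi(0,z)=c(f)\hat h(z)+Ay+O(\alpha(z)^{7/4})
\]
with a constant $A$. Take $z=(0,y)$ with $y\downarrow0$ and compare with \eqref{boundary}. Since $\hat h(0,y)$ is a multiple of $\sqrt y$, this forces $A=0$. For $\alpha(z)>1$ the assertion is trivial. Finally, $c(1)\ne0$ because $\bar u(1,z)\ge c\alpha(z)^{1/2}$ for small $z\in K$.
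\end{proof}

\begin{lemma}\label{lem:harnack}
Let $z\in\Sigma$.
\begin{itemize}
\item[(a)] For $t\ge1$, $L\le\infty$ and $\theta>0$, we have $Q^L_z(\max_{s\le t}|B_s|>\theta\sqrt t)\le Ce^{-c\theta^2}$.
\item[(b)] For $A\ge1$, $1\le s\le t/2$ and $\alpha(z_1)\le A\sqrt s$,
\[
\bar p_{t-s}(z_1;w)\le C_A\,s^{1/4}e^{C_A|a_tw|}\,\bar p_t(z;w).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) First let $L=t$. We use the Markov property at time $2^{-i-1}t$. It shows that the $Q^t_z$-probability that $B$ oscillates by more than $c\theta2^{-i/4}\sqrt t$ on $[2^{-i-1}t,2^{-i}t]$ is at most $C2^{i/4}\exp\{-c\theta^22^{i/2}\}$. Now sum over $i\ge0$. For $L>t$, by \eqref{weight}, the density of $Q^L_z$ with respect to $Q^t_z$ on $\cF_t$ is at most $C(1+\alpha(a_tW_t))^{1/2}$, so the bound persists. For $L<t$ the increments after time $L$ are free, and for $L<1$ the conditioning event has probability at least $c$.

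(b) Let $\mathcal Z$ be the set of points $z_2$ with $a_sz_2\ge(A^3,A)$ coordinatewise and $\alpha(z_2)\le A'\sqrt s$. By Harris' inequality and (a), $\pr_z(W_s\in\mathcal Z,\tau^{bm}>s)\ge c_As^{-1/4}$ if $A'$ is large.

The ratio $\bar p/p$ is the probability that the bridge of $U$ stays positive. This bridge is a centered Gaussian process whose law does not depend on the endpoints, plus the cubic Hermite interpolant of the endpoints. The interpolant increases with both coordinates of the starting point. So, for $z_2\in\mathcal Z$,
\[
\bar p_{t-s}(z_1;w)\le\frac{p_{t-s}(z_1;w)}{p_{t-s}(z_2;w)}\,\bar p_{t-s}(z_2;w)\le C_Ae^{C_A|a_tw|}\,\bar p_{t-s}(z_2;w).
\]
It remains to integrate against $\bar p_s(z;z_2)\,dz_2$ over $\mathcal Z$.
\end{proof}

The next lemma shows that the conditioned diffusion forgets its past faster than $t^{-1/2}$. This compensates for the factor $\sqrt t$ in \eqref{poincare}.

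\begin{lemma}\label{lem:decay}
Let $z\in\Sigma$, $L\le\infty$, $Q=Q^L_z$ and $M\ge1$. Let $g$ be $\cF_M$-measurable with $Q[g]=0$ and $\|g\|_{L^{4p}(\pr_z)}\le1$. Then
\[
\|Q[g|\cG_t]\|_{L^p(Q)}\le CM^Ct^{-9/16},\qquad M\le t<L.
\]
\end{lemma}

\begin{proof}
By \eqref{dom} we may assume $t\ge CM^2$. Let $\rho_t(w)dw=\E_z[g;\tau^{bm}>t,W_t\in dw]$, so that $Q[g|\cG_t]=\rho_t(W_t)/\bar p_t(z;W_t)$. Put $\hat g=\E_z[g\hat h(W_M);\tau^{bm}>M]$. For $s\ge2M$ and $|f|\le1$, Lemma \ref{lem:expansion} and scaling give
\[
\int f\rho_s=c(f\circ a_{s-M}^{-1})\,(s-M)^{-1/4}\hat g+O(M^Cs^{-7/8}).
\]
If $L<\infty$, then $\int\rho_L=0$, and so $|\hat g|\le CM^CL^{-5/8}$. If $L=\infty$, then by dominated convergence $s^{1/4}\int\rho_s\to\varkappa h(z)Q[g]=0$, and so $\hat g=0$. In both cases, for $t'=t^{13/14}$,
\[
\int|\rho_{t'}|\le CM^C(t')^{-7/8}=CM^Ct^{-13/16}.
\]

We turn this into a bound in $L^p$. There are $d\ge c\log t$ powers of two in $[t',t/2]$. Let $\Omega$ be the event that $\alpha(W_s)>A\sqrt s$ at all of these times $s$. Under $\pr_z$, the Gaussian vectors $a_sW_s$ have bounded means and geometrically decaying covariances. Their joint covariance operator is therefore bounded, and $\pr_z(\Omega)\le e^{-(cA^2-C)d}$. By \eqref{dom}, we can fix $A$ so that $\|g\one_\Omega\|_{L^p(Q)}\le CM/t$.

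Off $\Omega$, apply the Markov property at time $t'$, and then at the first of the above times with $\alpha(W_s)\le A\sqrt s$. By Lemma \ref{lem:harnack}(b),
\[
|Q[g\one_{\Omega^c}|\cG_t]|\le Ct^{1/4}e^{C|a_tW_t|}\int|\rho_{t'}|\le CM^Ct^{-9/16}e^{C|a_tW_t|}.
\]
The last factor is bounded in $L^p(Q)$ by Lemma \ref{lem:harnack}(a).
\end{proof}

\section{Proofs of Propositions \ref{prop:transport} and \ref{prop:start}}

\begin{proof}[Proof of Proposition \ref{prop:transport}]
By \eqref{dom} we may replace $g$ by $g-Q[g]$, and then assume $\|g\|_{L^{4p}(\pr_z)}\le1$. If $L\le M$, the claim follows from \eqref{poincare} and \eqref{dom}. Otherwise let $t_i=2^iM$ for $0\le i\le d$, where $t_d<L\le2t_d$. Put $g_{-1}=g$ and $g_i=Q[g|\cG_{t_i}]$. Then
\[
Q[gF]=\sum_{i=0}^dQ\big[g_{i-1}(F-Q[F|\cG_{t_i}])\big]+Q[g_dF].
\]
By H\"older's inequality, \eqref{poincare} and Lemma \ref{lem:decay}, the modulus of this sum is at most
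\[
CM^C\sum_{i\ge0}2^{i(1/2-9/16)}\,\big\||\nabla F|\big\|_{L^{p'}(Q)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:start}]
(a) Let $Q=Q^L_{(1,1)}$. We first show that $\Was(Q^L_{s,z},Q)\le C$ for $z\in\Sigma$ and $1\le s\le2$. For $L\le4$ this follows from Lemma \ref{lem:harnack}(a). For $L>4$, Lemma \ref{lem:harnack}(b) shows that on $\cG_4$ the measure $Q^L_{s,z}$ has a density $g=g(W_4)\le Ce^{C|W_4|}$ with respect to $Q$. So $Q^L_{s,z}$ and $gQ$ can be coupled to agree after time $4$. By Lemma \ref{lem:harnack}(a), this coupling has bounded cost. Proposition \ref{prop:transport} and Lemma \ref{lem:dual} give $\Was(gQ,Q)\le C$.

Now use the triangle inequality, a time shift and scaling. Two conditioned diffusions with a common horizon are within distance $Ca$ whenever their starting times differ by at most $a^2$ and their starting points lie in $K\cap\{a/2\le\alpha\le a\}$.

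For general $z,z'\in K$ put $a=\max\{\sqrt s,\alpha(z),\alpha(z')\}$. Apply $a_{1/4}$, which doubles $\alpha$, repeatedly to each of the two points until $\alpha$ lies in $[a/2,a]$. The costs form geometric series with sum at most $Ca$, and one more comparison gives (a). The case $z'=0$ follows from the lower semicontinuity of $\Was$ under weak convergence.

(b) Let $z\in\Sigma$. By Lemma \ref{lem:decay}, the tail $\sigma$-field is independent of every $\cF_M$ under $Q^\infty_z$, and hence trivial. Consider any two starting times and points. By Lemma \ref{lem:harnack}(b), both $h$-processes are absolutely continuous on some $\cG_t$ with respect to the $h$-process started from $z$ at time $-1$. So they agree with it on the tail $\sigma$-field. The statement for $Q_0^\infty$ follows from the Markov property at time $1$.
\end{proof}

\end{document}
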